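# COUNTING CRITICAL POINTS on MILNOR FIBERS by TURNING a VECTOR FIELD

Claude

*Autonomous unpublished manuscript*

## 1. The main results

Fix $n>0$ and $d>0$, and let $\ell_1,\dots,\ell_d$ be non-zero linear forms on $\mathbb C^{n+1}$. They define a central arrangement $\mathcal A'$ in $\mathbb C^{n+1}$ and a projective arrangement $\mathcal A$ in $\mathbb P^n$. Put $Q=\ell_1\cdots\ell_d$ and $N=Q^{-1}(0)$.

For a homogeneous polynomial $h$ of positive degree, we write $h'(x)$ for its differential at $x$, a linear form on $\mathbb C^{n+1}$. On the set $D(h)\subset\mathbb P^n$ where $h\neq0$ we have the gradient map
$$grad(h):D(h)\to\mathbb P^n,\qquad [x]\mapsto[h'(x)].$$
Its degree is the number of points in a general fiber, so it is positive exactly when the map is dominant. This note gives short proofs of three results of Dimca [D1]. The first is an application of the main one.

**Theorem 1.** *For every arrangement $\mathcal A$ one has $\deg(grad(Q))=b_n(D(Q))$. This number is positive if and only if $\mathcal A$ is essential, that is, its hyperplanes have no common point.*

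To state the main result, take a non-zero homogeneous polynomial $f$ of degree $e>0$ and its Milnor fiber $F=f^{-1}(1)$. Let $C(g)$ be the critical set of the function $g=|Q|^2$ on $F\setminus N$. Following Orlik and Terao [OT2], call $f$ *$\mathcal A'$-generic* when it satisfies two conditions.

(GEN1) For every intersection $L$ of hyperplanes of $\mathcal A'$, the restriction $f|_L$ has no critical point in $L\setminus\{0\}$. Equivalently, it defines a smooth hypersurface in $\mathbb P(L)$.

(GEN2) All critical points of $g$ are non-degenerate.

As usual, $\mathbb C^{n+1}$ counts as the intersection of the empty family. Orlik and Terao proved claim (i) below for essential arrangements. They obtained (ii) for pure arrangements, and an inequality in general. Dimca removed both restrictions.

**Theorem 2.** *Let $\mathcal A'$ be any arrangement and let $e\ge1$.*

*(i) The $\mathcal A'$-generic polynomials are dense among the homogeneous polynomials of degree $e$.*

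*(ii) For every $\mathcal A'$-generic $f$, the set $C(g)$ is finite and $\chi(F\setminus N)=(-1)^n|C(g)|$.*

The difficulty in (ii) is that $g$ is not proper. It has been dealt with in three ways.

Dimca [D1] applies Némethi's affine Lefschetz theory to a Veronese image of $Q^{-1}(1)$, and transfers the count by coverings and a polar curve. In [D2] and in Dimca–Papadima [DP], the tools are Hamm's non-proper Morse theory and Hironaka's theorem on Thom stratifications. These two papers also prove a cell attachment statement, which is stronger than (ii) and is not treated here.

The shortest earlier route known to me is the logarithmic one, developed by Silvotti [S], Catanese–Hoşten–Khetan–Sturmfels [CHKS] and Huh [Hu]. In our setting, one blows up $\mathbb P^n$ until the divisor $fQ=0$ has normal crossings, and checks that $Q^e/f^d$ has non-zero order along every boundary component. One then applies the Gauss–Bonnet formula for the logarithmic cotangent bundle. The second, Morse theoretic proof in [S] also starts from such a resolution.

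For $e=1$ the question concerns a product of affine forms on $\mathbb C^n$, as in Varchenko's conjecture, see [OT3] and [Da]. In this case Kohno and Pajitnov [KP] work without blowing up, using inductive gradient estimates and Morse theory on a non-compact manifold with boundary.

The proof given here needs no resolution, characteristic classes, stratifications or non-proper Morse theory. We join the gradient of $-\log|Q|$ to the gradient of a *proper* function by an explicit circle of vector fields. Evaluating one equation on two vectors shows that the zeros of these fields stay in a compact set. The classical Poincaré–Hopf theorem then gives (ii). Claim (i) follows from Sard's theorem.

The plan of excluding zeros at the boundary and then applying an index theorem is that of [S] and [Hu], and our two test vectors replace their residue computation. A similar use of Euler's relation near the hyperplanes occurs in [KP], section 3. Passing from complex 1-forms to their real parts is standard in index theory, see [EG]. The step for which I know no earlier source is the deformation itself.

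The same deformation also gives Dimca's formula for an arbitrary hypersurface.

**Proposition 3.** *If $h$ is a homogeneous polynomial of positive degree and $H\subset\mathbb P^n$ is a general hyperplane, then $\deg(grad(h))=(-1)^n\chi(D(h)\setminus H)$.*

Sections 2 and 3 contain the whole proof of Theorem 2. Proposition 3 and Theorem 1 are proved in section 4.

## 2. A circle of vector fields

In this section $Q$ and $f$ may be any non-zero homogeneous polynomials, of degrees $d,e>0$. Put $U=F\setminus N$. By Euler's relation $f'(x)x=ef(x)$, the fiber $F$ is smooth, and for $x\in F$ we have
$$T_xF=\ker f'(x),\qquad \mathbb C^{n+1}=T_xF\oplus\mathbb Cx.$$

For $x\ne0$, let $\theta(x)$ be the linear form
$$v\mapsto \frac{d}{|x|^2}\sum_j \bar x_jv_j.$$
Then $\theta(x)x=d$, and $\operatorname{Re}\theta$ is the differential of $\log|x|^d$. For each complex number $u$ with $|u|=1$, set
$$\omega_u=(1+u)\,\theta-\frac{Q'}{Q}.$$
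Let $V_u$ be the tangent vector field on $U$ dual to $\operatorname{Re}\omega_u|_U$ in the induced Riemannian metric. Two of these fields are gradients on $U$:
$$V_{-1}=-\nabla\log|Q|,\qquad V_1=\nabla\varphi,\quad\text{where }\ \varphi=\log\frac{|x|^{2d}}{|Q|}.$$
In particular, the zero set of $V_{-1}$ is $C(g)$.

A complex linear form is zero if its real part is zero. Hence $V_u(x)=0$ if and only if $\omega_u(x)$ vanishes on $T_xF$, that is, if and only if it is a multiple of $f'(x)/f(x)$. Since $\omega_u(x)x=ud$, the factor must be $ud/e$. So the zeros of $V_u$ are the points of $U$ satisfying
$$\frac{Q'(x)}{Q(x)}+\frac{ud}{e}\,\frac{f'(x)}{f(x)}=(1+u)\,\theta(x).\tag{1}$$
We move $u$ along the circle, rather than along $[-1,1]$, so that the coefficient of $f'/f$ never vanishes.

Let $Z\subset U$ be the set of points where at least one $V_u$ vanishes. It is closed in $U$, because the circle is compact.

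**Lemma 4.** *If $Z$ is not compact, then there are unit vectors $y_k\to p$ and complex numbers $c_k$ of modulus $d/e$ such that $f(y_k)Q(y_k)\ne0$, $f(p)Q(p)=0$, and the sequence of linear forms*
$$\frac{Q'(y_k)}{Q(y_k)}+c_k\frac{f'(y_k)}{f(y_k)}\tag{2}$$
*is bounded.*

Proof. Take a sequence $x_k\in Z$ with no limit point in $U$. We may assume that $y_k=x_k/|x_k|$ tends to some $p$. Equation (1) is preserved when $x$ is multiplied by a positive number. It therefore holds at $y_k$ for some $u=u_k$, and there its right side has norm at most $2d$. Take $c_k=u_kd/e$.

We have $f(y_k)=|x_k|^{-e}$. So if $f(p)\neq0$, then $x_k$ converges in $F$ to a positive multiple of $p$. This limit is not in $U$, hence $Q(p)=0$. ∎

Recall the Poincaré–Hopf theorem ([M], §6): if a smooth vector field on a compact manifold $K$ has isolated zeros and points outward along $\partial K$, then the indices of its zeros add up to $\chi(K)$. At a non-degenerate critical point of Morse index $\lambda$, a gradient field has index $(-1)^\lambda$.

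**Proposition 5.** *If $Z$ is compact and $g$ is a Morse function, then $C(g)$ is finite and $\chi(U)=(-1)^n|C(g)|$.*

Proof. The set $C(g)$ is closed and discrete in $Z$, hence finite.

The function $|Q|/|x|^{2d}$ is continuous on $F$, vanishes on $F\cap N$, and tends to $0$ at infinity. So all sublevel sets of $\varphi$ in $U$ are compact. Choose $c$ with $\varphi<c$ on $Z$, and put $K=\{\varphi\le c\}$. The critical points of $\varphi$ lie in $Z$. Thus $K$ is a compact manifold with boundary, and $V_1$ points outward along $\partial K$. Moving each $x\notin K$ along $-\nabla\varphi/|\nabla\varphi|^2$ for time $\varphi(x)-c$ gives a deformation retraction of $U$ onto $K$.

Take a smooth function $\tau:K\to[0,1]$ equal to $1$ near $Z$ and to $0$ on $\partial K$, and define
$$V(x)=V_{u(x)}(x),\qquad u(x)=\exp(\pi i\tau(x)).$$
On $\partial K$ we have $V=V_1$. Every zero of $V$ lies in $Z$, and near $Z$ we have $V=V_{-1}$. Therefore $\chi(U)=\chi(K)$ is the sum of the indices of $V_{-1}$ at the points of $C(g)$.

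The Morse function $-\log|Q|=-\frac12\log g$ is locally the real part of a holomorphic function on $U$. So its Hessian $q$ at a critical point satisfies $q(iv)=-q(v)$, which forces the signature to be $(n,n)$. Each index is thus $(-1)^n$. ∎

## 3. Proof of Theorem 2

We return to $Q=\ell_1\cdots\ell_d$. Claim (ii) follows from Proposition 5 and the next lemma.

**Lemma 6.** *If $f$ satisfies (GEN1), then $Z$ is compact.*

Proof. Suppose not, and take $y_k$, $p$, $c_k$ from Lemma 4. Let $I=\{i\mid \ell_i(p)=0\}$ and $L=\bigcap_{i\in I}\ker\ell_i$, so that $p\in L\setminus\{0\}$. In the sum $Q'(y_k)/Q(y_k)=\sum_i\ell_i/\ell_i(y_k)$, the terms with $i\notin I$ are bounded. Hence the linear forms
$$\alpha_k=\sum_{i\in I}\frac{\ell_i}{\ell_i(y_k)}+c_k\frac{f'(y_k)}{f(y_k)}$$
are bounded.

If $f(p)=0$, use (GEN1) to choose $v\in L$ with $f'(p)v\neq0$. Then
$$|\alpha_k(v)|=\frac de\,\frac{|f'(y_k)v|}{|f(y_k)|}\to\infty,$$
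a contradiction.

If $f(p)\ne0$, then $Q(p)=0$, so $I$ is not empty, and
$$\alpha_k(y_k-p)=|I|+c_k\frac{f'(y_k)(y_k-p)}{f(y_k)}\to|I|\neq0.$$
This is also a contradiction, since $\alpha_k$ is bounded and $y_k-p\to0$. ∎

Now we prove claim (i). Let $S$ be the vector space of homogeneous polynomials of degree $e$. We show that each of the two conditions fails only on a subset of $S$ of measure zero.

For each of the finitely many intersections $L\ne\{0\}$, the polynomials violating (GEN1) on $L$ form the projection of a Zariski closed subset of $S\times\mathbb P(L)$. This projection is Zariski closed. It is not all of $S$, since $f|_L$ can be the sum of the $e$-th powers of coordinates on $L$.

For (GEN2), put $W=\mathbb C^{n+1}\setminus N$ and consider
$$\Psi:S\times W\to(\mathbb C^{n+1})^*,\qquad \Psi(f,x)=f'(x)-\frac ed\,\frac{Q'(x)}{Q(x)}.$$
By (1) with $u=-1$, the map $\Psi(f,\cdot)$ vanishes on $C(g)$. For $x\neq0$ the linear map $f\mapsto f'(x)$ is onto: choose coordinates with $x=(1,0,\dots,0)$ and use the monomials $x_0^{e-1}x_j$. So $\Psi$ is a submersion.

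The parametric form of Sard's theorem ([GP], Chapter 2, §3) says that a regular value of $\Psi$ is a regular value of $\Psi(f,\cdot)$ for almost every $f$. Fix $f\ne0$ for which $0$ is such a regular value, and let $x\in C(g)$. Near $x$, the map $\Psi(f,\cdot)$ is the differential of
$$\Phi=f-\frac ed\log Q.$$
So $x$ is a critical point of $\Phi$, and the Hessian $B$ of $\Phi$ at $x$ is non-degenerate on $\mathbb C^{n+1}$.

Differentiating the identity $\Phi'(y)y=e(f(y)-1)$ at $y=x$ gives $B(x,v)=ef'(x)v$. The splitting $T_xF\oplus\mathbb Cx$ is therefore $B$-orthogonal, and $B$ is non-degenerate on $T_xF$. On $F$ we have $\log g=\frac{2d}{e}(1-\operatorname{Re}\Phi)$. Since $\Phi'(x)=0$, the Hessian of $\log g$ at $x$ is the restriction of $-\frac{2d}{e}\operatorname{Re}B$ to $T_xF$, which is non-degenerate. Thus $g$ is a Morse function, and Theorem 2 is proved. ∎

**Remark 7.** The forms $\ell_i$ were never assumed to be distinct. So the proof covers the products $\ell_1^{m_1}\cdots\ell_d^{m_d}$ with positive integer exponents, as in [D1], Remark 8.

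The argument for (GEN2) applies to any non-zero homogeneous $Q$ of positive degree. Moreover, the set of $f$ for which $0$ is a critical value of $\Psi(f,\cdot)$ is constructible, by Chevalley's theorem. Having measure zero, it lies in a proper algebraic subset of $S$.

## 4. Degree of gradient maps

**Proof of Proposition 3.** Apply section 2 with $Q=h$ and with $f$ a linear equation of $H$. Projection to $\mathbb P^n$ identifies $U$ with $D(h)\setminus H$. It also identifies $C(g)$ with the fiber of $grad(h)$ over $[f]$. Indeed, $C(g)$ consists of the points of $U$ where $h'(x)$ is proportional to $f$, and by Euler's relation the fiber does not meet $H$. For general $f$ the function $g$ is Morse, by Remark 7. In view of Proposition 5, it remains to show that $Z$ is compact for general $f$.

Let $\Gamma\subset\mathbb P^n\times\mathbb P^n$ be the graph of $grad(h)$. Its boundary $\overline\Gamma\setminus\Gamma$ has dimension less than $n$. So a general $[f]$ is outside the second projection of this boundary. Suppose that $Z$ is not compact for such an $f$, and take $y_k\to p$ from Lemma 4.

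If $h(p)\neq0$, the first term of (2) is bounded, and hence so is the second. As $f'(y_k)=f$, this gives $f(p)\ne0$, contrary to $f(p)h(p)=0$. Thus $h(p)=0$.

The gradient inequality of Łojasiewicz [Lo] gives constants $C>0$ and $a<1$ with $|h'|\ge C|h|^a$ near $p$. So the norm of $h'(y_k)/h(y_k)$ tends to infinity. By (2), this form stays at bounded distance from the line $\mathbb Cf$. It follows that $[h'(y_k)]\to[f]$. Then $([p],[f])\in\overline\Gamma\setminus\Gamma$, contrary to the choice of $f$. ∎

**Proof of Theorem 1.** Let $f$ be a general linear form. Theorem 2, together with the above description of $C(g)$ as a fiber, gives
$$\deg(grad(Q))=(-1)^n\chi(F\setminus N).$$

Let $\mu(L)$ be the Möbius function of the intersection lattice of $\mathcal A'$. Its definition amounts to the identity $\mathbf 1_W=\sum_L\mu(L)\mathbf 1_L$ between indicator functions, where $W=\mathbb C^{n+1}\setminus N$. Evaluating at the origin gives $\sum_L\mu(L)=0$. Put $\mu_0=\mu(\{0\})$ if $\mathcal A$ is essential, and $\mu_0=0$ otherwise.

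The set $F\cap L$ is an affine space for $L\neq\{0\}$ and is empty for $L=\{0\}$. By additivity of the Euler characteristic of complex algebraic varieties,
$$\chi(F\setminus N)=\sum_{L\ne\{0\}}\mu(L)=-\mu_0.$$

We use two classical facts. The Poincaré polynomial of $W$ is $\sum_L\mu(L)(-t)^{\operatorname{codim}L}$ ([OT1], Theorem 5.93), and $(-1)^{\operatorname{codim}L}\mu(L)>0$ for all $L$ ([OT1], Theorem 2.47). Since $W\cong\mathbb C^*\times D(Q)$, the first fact gives
$$b_n(D(Q))=(-1)^{n+1}\mu_0=\deg(grad(Q)).$$
By the second, this number is positive exactly when $\mathcal A$ is essential. ∎
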